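\documentclass[12pt, oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\mad}{\operatorname{mad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Sparse critical graphs for defective DP-colorings with any number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a $(d_1,\dots,d_k)$-defective DP-coloring, every vertex picks one of $k$ colors, and a vertex picking its $m$th color may be in conflict with at most $d_m$ neighbors. Let $k\geq 2$ and $d_1\leq\dots\leq d_k$ with $d_2\geq\max\{d_1+2,12k\}$. We prove that every $n$-vertex simple graph critical for such colorings has more than $(k-\frac{1}{d_1+1})n$ edges, and that this is sharp up to an additive constant for infinitely many $n$. So the maximum average degree threshold is exactly $2k-\frac{2}{d_1+1}$. We also show that for multigraphs the threshold is governed by a different parameter, $\min_m (d_m+1)/m$.
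\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $k\geq 2$ and $\bd=(d_1,\dots,d_k)$ is a vector of integers with $0\leq d_1\leq\dots\leq d_k$. An \emph{ordinary $\bd$-coloring} of a graph splits its vertices into $k$ classes, the $m$th of which induces a subgraph of maximum degree at most $d_m$. A basic question is how sparse a graph without such a coloring can be. Sparseness is usually measured by the \emph{maximum average degree} $\mad(G)$, the largest average degree of a subgraph of $G$.

For two colors, sharp answers were found in many cases, notably by Borodin and Kostochka~\cite{BK} for $d_2\geq 2d_1+2$. For more colors, bounds were given in~\cite{DKMR,HS,HW,KY}. Recently Grzesik, Kopfov\'a, Kucheriya, Li and Prorok~\cite{GKKLP} proved a partition theorem for $\mad$ which yields an ordinary $\bd$-coloring whenever $\mad(G)<2k-\sum_{m}\frac{2}{d_m+2}$.

We work with DP-colorings. They were introduced by Dvo\v r\'ak and Postle~\cite{DP} as a generalization of list colorings, and were carried over to multigraphs in~\cite{BKP}.

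\begin{definition}
A \emph{cover} $\HH$ of a loopless multigraph $G$ assigns to each vertex $v$ a list $L(v)=\{v^1,\dots,v^k\}$ of \emph{nodes}, and to each edge $e=uv$ a matching $M_e$ between $L(u)$ and $L(v)$. The \emph{capacity} of $v^m$ is $c(v^m)=d_m$. The cover is \emph{full} if all its matchings are perfect.
\end{definition}

\begin{definition}
Let $\varphi$ pick a node $\varphi(v)\in L(v)$ for each vertex $v$. An edge $e=uv$ is \emph{conflicting} if $\varphi(u)\varphi(v)\in M_e$. We call $\varphi$ an \emph{$\HH$-coloring} if each vertex $v$ is incident to at most $c(\varphi(v))$ conflicting edges. A multigraph is \emph{$\bd$-colorable} if it has an $\HH$-coloring for every cover $\HH$. It is \emph{$\bd$-critical} if it is not $\bd$-colorable while all its proper subgraphs are.
\end{definition}

Enlarging the matchings only makes coloring harder, so in proofs of colorability we use full covers. A $\bd$-colorable graph has an ordinary $\bd$-coloring. Let $g_{DP}(\bd,n)$ and $f_{DP}(\bd,n)$ be the least number of edges in an $n$-vertex $\bd$-critical simple graph and multigraph, respectively. Let $\tau(\bd)$ be the infimum of $\mad(G)$ over the simple graphs $G$ that are not $\bd$-colorable, and let $\tau^*(\bd)$ be the same infimum over multigraphs.

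For equal defects, the following is due to Hendrey and Wood (first part) and to Havet and Sereni (second part).

\bigskip
\noindent{\bf Theorem A} (\cite{HW,HS}){\bf.} {\em Every graph $G$ with $\mad(G)<2k-\frac{2k}{d+2}$ is $(d,\dots,d)$-colorable. For each $d\geq 0$ and $\epsilon>0$, some graph $G$ with $\mad(G)<4-\frac{2d+4}{d^2+2d+2}+\epsilon$ has no ordinary $(d,d)$-coloring.}
\bigskip

For $k=2$, Jing, Kostochka, Ma, Sittitrai and Xu~\cite{JKMSX} found bounds on $f_{DP}((i,j),n)$ that are exact for infinitely many $n$, for all $i\leq j$. Simple graphs are harder. They were treated by Jing, Kostochka, Ma and Xu for $i\geq 3$, and by Kostochka and Xu for $i\in\{1,2\}$.

\bigskip
\noindent{\bf Theorem B} (\cite{JKMX,KX}){\bf.} {\em If $i\geq 3$ and $j\geq 2i+1$, or if $i\in\{1,2\}$ and $j\geq 2i$, then
$$g_{DP}((i,j),n)\geq\frac{(2i+1)n+j-i+1}{i+1},$$
with equality for infinitely many $n$.}
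\bigskip

The proofs of Theorem B analyze a smallest counterexample and rely on there being only two colors. To our knowledge, no exact value of $\tau(\bd)$ with $k\geq 3$ and $d_k>0$ has appeared in the literature. The aim of this paper is to find $\tau(\bd)$, and the growth rate of $g_{DP}(\bd,n)$, for every $k$ and all $\bd$ with $d_2\geq\max\{d_1+2,12k\}$.

\section{Results}

Our main theorem shows that, in this range, the answer depends on no defect except the smallest.

\begin{theorem}\label{main}
Let $k\geq 2$ and $d_2\geq\max\{d_1+2,12k\}$. Then every $n$-vertex $\bd$-critical simple graph has at least
$$\Big(k-\frac1{d_1+1}\Big)n+\frac1{d_1+1}$$
edges. There is a constant $C=C(\bd)$ such that $g_{DP}(\bd,n)\leq(k-\frac1{d_1+1})n+C$ for infinitely many $n$.
\end{theorem}

In terms of maximum average degree, we obtain the following.

\begin{corollary}\label{cor}
Let $k\geq 2$ and $d_2\geq 12k$.
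\begin{enumerate}
\item If $d_2\geq d_1+2$, then every simple graph $G$ with $\mad(G)\leq 2k-\frac2{d_1+1}$ is $\bd$-colorable, and
$$\tau(\bd)=2k-\frac2{d_1+1}.$$
\item If $d_2\leq d_1+1$, then $2k-\frac2{d_2-1}\leq\tau(\bd)\leq 2k-\frac2{d_1+1}$. The second inequality is strict when $d_1=d_2$.
\end{enumerate}
\end{corollary}

Thus some gap between $d_1$ and $d_2$ is needed for the formula in (1), and (2) locates the threshold within $O(d_1^{-2})$ when there is no gap. For equal defects $d\geq12k$, it replaces the term $\frac{2k}{d+2}$ of Theorem A by $\frac2{d-1}$. Multigraphs behave differently.

\begin{theorem}\label{multi}
Let $k\geq 2$, and suppose that $D=\min_{1\leq m\leq k}\lfloor (d_m+1)/m\rfloor$ is at least $2$. Then
$$f_{DP}(\bd,n)\geq\frac{(kD-1)n+1}{D}\qquad\text{and}\qquad 2k-\frac2D\leq\tau^*(\bd)\leq 2k-\frac2{D+1}.$$
If $D=d_1+1$, then $\tau(\bd)=\tau^*(\bd)=2k-\frac2D$.
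\end{theorem}

For example, if $\bd=(d,d+2,\dots,d+2)$ and $d$ is large, then $2k-\tau(\bd)=\frac2{d+1}$, while $2k-\tau^*(\bd)$ is about $k$ times larger.

Unlike Theorem B, Theorem~\ref{main} does not identify the additive constant. We also do not know whether Corollary~\ref{cor}(1) extends to $d_2=d_1+1$, or whether the condition $d_2\geq 12k$ can be dropped.

Section 3 states an extension theorem that implies all the lower bounds. Section 4 contains the tools for it, and Sections 5 and 6 prove its two cases. The constructions are in Section 7.

\section{Notation and a more general framework}

Fix integers $D\geq 2$ and $1\leq a\leq D$. For $S\subseteq V(G)$, let $e(S)$ be the number of edges of $G[S]$.

\begin{definition}
The \emph{potential} of $S\subseteq V(G)$ is $\rho(S)=(kD-a)|S|-De(S)$. A set $Z\subseteq V(G)$, possibly empty, is a \emph{base} if $\rho(S)\geq\rho(Z)$ whenever $Z\subseteq S\subseteq V(G)$.
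\end{definition}

\begin{theorem}\label{ext}
Let $\HH$ be a full cover of a multigraph $G$, and let $Z$ be a base. Suppose that
\begin{enumerate}
\item[(I)] $d_m\geq mD-a$ for $m=1,\dots,k$, or
\item[(II)] $G$ is simple, $a=1$, $D=d_1+1$ and $d_2\geq\max\{D+1,12k\}$.
\end{enumerate}
Then every $\HH$-coloring of $G[Z]$ extends to an $\HH$-coloring of $G$.
\end{theorem}

Let us deduce the lower bounds. Suppose that $G$ is $\bd$-critical and that (I) or (II) holds. Every set $Z$ of minimum potential is a base. If $Z\neq V(G)$, then $G[Z]$ is $\bd$-colorable, and by Theorem~\ref{ext} so is $G$. Hence $V(G)$ is the only set of minimum potential, and so
\begin{equation}\label{neg}
\rho(V(G))<\rho(\emptyset)=0.
\end{equation}
The lower bound of Theorem~\ref{main} follows from~\eqref{neg} by using (II) when $d_1\geq 1$, and by using (I) with $D=a=2$ when $d_1=0$. The lower bounds of Theorem~\ref{multi} follow from (I) with $a=1$.

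A graph that is not $\bd$-colorable has a $\bd$-critical subgraph, so we also get the lower bound on $\tau(\bd)$ in Corollary~\ref{cor}(1). Applying this bound to the smaller vector $(d_2-2,d_2,\dots,d_k)$ gives the lower bound in Corollary~\ref{cor}(2).

\section{Basic lemmas}

Let $G$ and $Z$ be as in Theorem~\ref{ext}, and let $E'$ be the set of edges not in $G[Z]$. A \emph{distribution} splits each edge of $E'$ into $D$ units and hands each unit to one of the two ends, so that the vertices of $Z$ get nothing and every other vertex gets at most $kD-a$ units in total. The number of units of $e$ that an end $v$ gets is the \emph{share} of $v$ in $e$. The first lemma is a form of Hakimi's orientation theorem~\cite{Ha}.

\begin{lemma}\label{dist}
There exists a distribution.
\end{lemma}
\begin{proof}
Let $F\subseteq E'$, and let $X$ be the set of ends of edges of $F$ that are outside $Z$. Since $Z$ is a base, $D|F|\leq D(e(Z\cup X)-e(Z))\leq(kD-a)|X|$. Now apply Hall's theorem.
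\end{proof}

Fix an integer $t$ with $1\leq t\leq D/2$.

\begin{definition}
Given a distribution, an edge of $E'$ is \emph{flat} if both shares in it are at least $t$, and \emph{steep} otherwise. A steep edge $vw$ has exactly one end, say $w$, whose share is less than $t$. We call $w$ the \emph{head} and $v$ the \emph{tail} of the edge, and say that $w$ is a \emph{parent} of $v$. If the share of $w$ is positive, then $w$ is a \emph{sponsor} of $v$.
\end{definition}

Each edge between $Z$ and $V(G)\setminus Z$ is steep with its head in $Z$. The vertices of $Z$ have no parents and sponsor nobody.

Shifting units around cycles to remove cyclic dependence is a familiar device; it was used for a related purpose by Nadara and Smulewicz~\cite{NS}. We also have to control the dependence between parents of the same vertex.

\begin{lemma}\label{layers}
There are a distribution and a partition of $V(G)$ into \emph{layers} $K_0=Z,K_1,\dots,K_s$ such that for each vertex $v$:
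\begin{enumerate}
\item all parents of $v$ lie in earlier layers than $v$;
\item if $v$ has a sponsor in $K_i$, then all its sponsors lie in $K_i$ and all its parents lie in $K_0\cup\dots\cup K_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a distribution that maximizes $\Phi=\sum_{e\in E'}\min\{t,s_e\}$, where $s_e$ is the smaller share in $e$. Define a digraph on $V(G)$ as follows. An \emph{arc of the first kind} goes from each vertex to each of its parents. An \emph{arc of the second kind} goes from $w$ to $w'\neq w$ whenever some vertex has sponsor $w$ and parent $w'$. No arc leaves a vertex of $Z$.

Suppose that a directed cycle contains an arc of the first kind. For each such arc $vw$ of the cycle, move one unit of the corresponding steep edge from $v$ to $w$. For each arc $ww'$ of the second kind, defined by a vertex $v$, move one unit of $vw$ from $w$ to $v$ and one unit of $vw'$ from $v$ to $w'$. Every vertex keeps its total.

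The cycle enters and leaves each vertex at most once. So the share of the head of a steep edge rises at most once and falls at most once, and it falls only if it was positive. It therefore stays between $0$ and $t\leq D/2$, and we obtain a distribution. Each arc of the first kind raises $\Phi$ by $1$, and each arc of the second kind leaves it unchanged. This contradicts the choice of the distribution.

Let $K_1,\dots,K_s$ be the strong components of the digraph outside $Z$, ordered so that no arc goes to a later layer. Then (1) holds since no arc of the first kind lies on a cycle, and (2) holds because of the arcs of the second kind.
\end{proof}

We will color the layers one at a time. The next lemma does the work inside a layer. It is a weighted version of the local optimum argument of Lov\'asz~\cite{Lo}, with weights found as in matrix scaling~\cite{Si}. Its tests generalize the half edges of~\cite{KX}.

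\begin{definition}
Let $W$ be a finite set, and let each $w\in W$ have its own finite nonempty set $L'(w)$. A \emph{selection} picks an element $\varphi(w)\in L'(w)$ for each $w$. A \emph{test} $A$ has a nonempty \emph{scope} $W_A\subseteq W$ and a rule that decides, from the elements picked on $W_A$, whether $A$ \emph{fires}. It has \emph{width at most $m_A$} if for each $w\in W_A$ and any elements picked by the other members of $W_A$, at most $m_A$ elements of $L'(w)$ make $A$ fire.
\end{definition}

\begin{lemma}\label{tests}
Consider finitely many tests $A$, of widths at most $m_A$, and an integer $\kappa(x)$ for each $x\in\bigcup_{w}L'(w)$. Suppose there are numbers $p(w,A)\geq 0$, for $w\in W_A$, such that $\sum_{w\in W_A}p(w,A)=1$ for each $A$ and
\begin{equation}\label{load}
\sum_{A:\,w\in W_A}m_A\,p(w,A)\leq\sum_{x\in L'(w)}\kappa(x)\qquad\text{for each }w\in W.
\end{equation}
Then there is a selection $\varphi$ for which each firing test can be assigned to a member of its scope, so that the number of tests assigned to each $w$ is at most $\kappa(\varphi(w))$.
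\end{lemma}
\begin{proof}
Let $\epsilon=1/(|W|+1)$ and $\beta(w)=\epsilon+\sum_{x\in L'(w)}\kappa(x)$. For $y\in(0,1]^W$, put $Y_A=\sum_{w\in W_A}y_w$ and
$$F(y)=\sum_A m_A\ln Y_A-\sum_{w\in W}\beta(w)\ln y_w.$$
We have $\ln Y_A\geq\sum_{w\in W_A}p(w,A)\ln y_w$ and $\ln y_w\leq 0$. So~\eqref{load} gives $F(y)\geq-\epsilon\sum_w\ln y_w$, and hence $F$ attains its minimum. Fix a minimizing $y$. Since each $y_w$ can be decreased, $\partial F/\partial y_w\leq 0$, that is,
\begin{equation}\label{scaled}
\sum_{A:\,w\in W_A}m_A\frac{y_w}{Y_A}\leq\beta(w).
\end{equation}

Choose a selection $\varphi$ that minimizes
$$\Psi(\varphi)=\sum_{A\text{ fires}}\frac1{Y_A}-\sum_{w\in W}\frac{\kappa(\varphi(w))}{y_w}.$$
Fix $w\in W$. For $x\in L'(w)$, let $\mathcal A(x)$ be the set of tests with $w\in W_A$ that fire after $\varphi(w)$ is replaced by $x$, and let
$$\Delta(x)=\sum_{A\in\mathcal A(x)}\frac{y_w}{Y_A}-\kappa(x).$$
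The value of $\Psi$ after this replacement is $\Delta(x)/y_w$ plus a term independent of $x$. So $\Delta$ is minimized at $\varphi(w)$. Each test $A$ lies in at most $m_A$ of the sets $\mathcal A(x)$, and thus $\sum_x\Delta(x)\leq\epsilon$ by~\eqref{scaled}. It follows that $\Delta(\varphi(w))\leq\epsilon$. In particular, the integer $\kappa(\varphi(w))$ is nonnegative.

Let $\mathcal F$ be a family of firing tests, and let $X$ be the union of their scopes. Then
$$|\mathcal F|=\sum_{A\in\mathcal F}\sum_{w\in W_A}\frac{y_w}{Y_A}\leq\sum_{w\in X}\kappa(\varphi(w))+\epsilon|X|.$$
Since $\epsilon|X|<1$, we get $|\mathcal F|\leq\sum_{w\in X}\kappa(\varphi(w))$. Hall's theorem gives the assignment.
\end{proof}

From now on we use the distribution and the layers of Lemma~\ref{layers}. A colored parent $w$ of $v$ \emph{blocks} the node of $L(v)$ that is matched to $\varphi(w)$ along the steep edge $vw$.

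\section{The case of rapidly growing defects}

Here we prove Theorem~\ref{ext} under assumption (I). Take $t=1$, so that the tail of a steep edge has all $D$ units of it. Color the vertices outside $Z$ layer by layer.

Let $v$ be the next vertex, and suppose it is the tail of $h$ steep edges. Since $hD\leq kD-a$, the number $m=k-h$ is positive. At most $mD-a\leq d_m$ flat edges are incident to $v$. The parents of $v$ are already colored, and they leave at least $m$ nodes of $L(v)$ unblocked. One of these nodes has capacity at least $d_m$, and we let $\varphi(v)$ be such a node.

No steep edge is conflicting. So the vertices of $Z$ get no new conflicts, and each other vertex $v$ has at most $c(\varphi(v))$ conflicts. \qed

\section{The case of $d_2\geq\max\{d_1+2,12k\}$}

Here we prove Theorem~\ref{ext} under assumption (II). So $G$ is simple, $a=1$, the node $v^1$ has capacity $D-1$, and the other nodes of $L(v)$ have capacity at least $q=d_2\geq D+1$. Let
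$$t=\lceil D/3\rceil\qquad\text{and}\qquad R=\lceil k/t\rceil.$$
Since $D\geq 2$, we have $2t\leq D$. Also $3(t-1)\leq D-1$ and $Rt\geq k$. If $R\geq2$, then $t<k$, so $Rt<2k$ and $RD\leq 3Rt<6k$. Thus
\begin{equation}\label{rich}
q\geq 2RD\qquad\text{whenever }R\geq 2.
\end{equation}

Consider a vertex $v\notin Z$ with $h$ parents, and let $j=k-h$; this number may be negative. For a set $A$ of parents of $v$, let $\sigma(A)$ be the sum of their shares in the edges joining them to $v$. Write $\sigma$ for this sum over all parents. Let $\lambda(v)$ be the total share of $v$ in the edges of which it is not the tail. Since $v$ has $hD-\sigma$ units of the edges to its parents,
\begin{equation}\label{lambda}
0\leq\lambda(v)\leq jD-1+\sigma.
\end{equation}

When $\sigma>0$, the vertex $v$ may carry more than its $j$ unblocked nodes can bear. In return, its sponsors will help it by means of tests.

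\begin{definition}
Let $A$ be a nonempty set of parents of $v$. The \emph{plain test on $A$} fires if the members of $A$ block pairwise distinct nodes of $L(v)$. The \emph{special test on $A$} fires if they block pairwise distinct nodes, none of which is $v^1$. These are \emph{tests at $v$}.
\end{definition}

For $|A|\leq k$, the plain test has width at most $k-|A|+1$ and the special test has width at most $k-|A|$. For $|A|>k$ they never fire. This is where we use that $G$ is simple: each member of $A$ blocks only one node. We call a test on $A$ \emph{affordable} if $\sigma(A)>0$ and its width is at most $R\sigma(A)$.

Each firing test at $v$ will be assigned to one of its members, who is then said to \emph{admit} $v$. A node of $L(v)$ is \emph{available} if every parent that blocks it admits $v$. Its \emph{residual capacity} is its capacity minus the number of parents that block it.

\begin{lemma}\label{choose}
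For each $v\notin Z$, one can choose affordable tests on pairwise disjoint sets of parents of $v$ with the following property. However the parents are colored and the firing tests are assigned, either
\begin{enumerate}
\item[(a)] some available node of $L(v)$ has residual capacity at least $\lambda(v)$, or
\item[(b)] some nonempty set $L'(v)$ of available nodes has total residual capacity at least $R\lambda(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{enough}
\text{\em any $g\geq 0$ plain tests on disjoint sets have this property if $\sigma\leq g(D-1)$.}
\end{equation}
In each of the tests, either two members block the same node, or one member admits $v$. So the parents that do not admit $v$ block at most $h-g$ nodes, and at least $J=j+g$ nodes are available. By~\eqref{lambda}, $0\leq\lambda(v)\leq JD-1-g$, and hence $J\geq 1$.

Let $L'(v)$ consist of $J$ available nodes. At most $g$ parents admit $v$, so the total residual capacity of $L'(v)$ is at least $D-1+(J-1)q-g$. If $J=1$, this gives (a). If $R=1$, it gives (b), because $q\geq D$. If $J\geq2$ and $R\geq 2$, then $(J-1)q\geq JRD$ by~\eqref{rich}, and again (b) holds. This proves~\eqref{enough}.

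If $\sigma=0$, we use~\eqref{enough} with $g=0$. So let $\sigma\geq 1$.

\smallskip
\noindent\textbf{Case 1.} $\sigma\geq t$. Every parent has share at most $t-1$. So we can greedily form disjoint sets $A_1,\dots,A_g$ of parents, $g\geq 1$, with $t\leq\sigma(A_i)\leq 2t-2$, until the remaining parents have total share at most $t-1$. The plain tests on these sets have width at most $k\leq Rt$, so they are affordable. Since $\sigma\leq 3g(t-1)\leq g(D-1)$, we are done by~\eqref{enough}.

\smallskip
In the remaining cases $1\leq\sigma<t$. Then $\sigma\leq D-1$, and $j\geq 0$ by~\eqref{lambda}.

\smallskip
\noindent\textbf{Case 2.} $R\sigma\geq j+1$. The plain test on the set of all parents has width at most $j+1$, so it is affordable. Apply~\eqref{enough} with $g=1$.

\smallskip
\noindent\textbf{Case 3.} $R\sigma\leq j$ and $R\geq 2$. Then $j\geq 2$. We use no tests, and let $L'(v)$ consist of $j$ unblocked nodes. By~\eqref{rich} and~\eqref{lambda}, its total capacity is at least
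$$(j-1)q\geq jRD+(j-2)RD\geq jRD+j-2\geq jRD+R\sigma-R\geq R\lambda(v).$$

\noindent\textbf{Case 4.} $R=1$ and $\sigma\leq j-1$. Again we use no tests. Any $j$ unblocked nodes have total capacity at least $D-1+(j-1)(D+1)=jD-1+(j-1)\geq\lambda(v)$.

\smallskip
\noindent\textbf{Case 5.} $R=1$ and $\sigma=j$. We use the special test on the set of all parents. Its width is at most $j$, so it is affordable. If the parents block pairwise distinct nodes and $v^1$ is one of them, then the $j$ unblocked nodes have total capacity at least $j(D+1)>\lambda(v)$. Otherwise, either two parents block the same node or one parent admits $v$, and the proof of~\eqref{enough} with $g=1$ applies.
\end{proof}

Fix the tests of Lemma~\ref{choose} at all vertices outside $Z$. Every test at $v$ contains a sponsor of $v$. By Lemma~\ref{layers}, the sponsors of $v$ lie in one layer, and we say that the tests at $v$ \emph{belong} to that layer. This layer is earlier than the layer of $v$, and no member of these tests lies in a later layer than it.

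Let $b(w)$ be the number of flat edges at $w$. We color $K_1,\dots,K_s$ in this order. Together with $K_i$, we assign each firing test that belongs to $K_i$ to one of its members in $K_i$. We will ensure that for each $w\notin Z$,
\begin{equation}\label{inv}
\parbox{5.3in}{\em the node $\varphi(w)$ is available, and its residual capacity is at least $b(w)$ plus the number of tests assigned to $w$.}
\end{equation}

Suppose the layers before $K_i$ are done. For each $w\in K_i$, all parents of $w$ are colored and all firing tests at $w$ are assigned. So $w$ satisfies (a) or (b) of Lemma~\ref{choose}. Let $\mu(w)$ be the total share of $w$ in the steep edges with head $w$. Then
\begin{equation}\label{split}
\lambda(w)\geq t\,b(w)+\mu(w).
\end{equation}

Color each $w\in K_i$ that satisfies (a) with the node given by (a). If a test belongs to $K_i$ and one of the sponsors in it is such a vertex $w$, then we will assign the test to one such $w$ in case it fires. The tests at any one vertex are disjoint, so $w$ gets at most $\mu(w)$ tests. By~\eqref{split}, it satisfies~\eqref{inv}.

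Let $W$ be the rest of $K_i$. For $w\in W$, take the set $L'(w)$ given by (b), and for $x\in L'(w)$ let $\kappa(x)$ be the residual capacity of $x$ minus $b(w)$. Since $|L'(w)|\leq k\leq Rt$, inequality~\eqref{split} gives
\begin{equation}\label{budget}
\sum_{x\in L'(w)}\kappa(x)\geq R\lambda(w)-Rt\,b(w)\geq R\mu(w).
\end{equation}

Consider a remaining test belonging to $K_i$, say a test at $v$ on a set $A$. All sponsors of $v$ in $A$ are in $W$, and all members of $A\setminus W$ are already colored. So we may view it as a test with scope $A\cap W$ and width at most $m_A=R\sigma(A)$. For $w\in A\cap W$, let $p(w,A)$ be the share of $w$ in $vw$ divided by $\sigma(A)$. These numbers sum to $1$.

Each steep edge is involved in at most one test, so $\sum_A m_A\,p(w,A)\leq R\mu(w)$ for each $w\in W$. By~\eqref{budget}, Lemma~\ref{tests} applies. It colors $W$ and assigns the remaining firing tests so that~\eqref{inv} holds. This completes the layer $K_i$.

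It remains to count conflicts. If a steep edge with tail $v$ and head $w$ is conflicting, then $w$ blocks the available node $\varphi(v)$, so $w$ admits $v$. No test is assigned to a vertex of $Z$, and hence these vertices get no new conflicts. A conflicting edge at a vertex $w\notin Z$ is flat, or joins $w$ to a parent that blocks $\varphi(w)$, or joins $w$ to a vertex that it admits. By~\eqref{inv}, there are at most $c(\varphi(w))$ such edges. This proves Theorem~\ref{ext}. \qed

\section{Constructions}

All the examples use a few vertices of huge degree to forbid nodes. Let
$$C=k^{k-1}\big((k-1)d_k+1\big).$$
Suppose that $F$ is a multigraph with a cover $\HH$, and that each vertex $v$ has a set $B(v)\subsetneq L(v)$ of \emph{banned} nodes. To form $F^+$, take $C$ disjoint copies of $F$ and new vertices $z_1,\dots,z_{k-1}$, and join each copy of $v$ to $z_1,\dots,z_{|B(v)|}$. If $F$ is simple, then so is $F^+$.

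\begin{lemma}\label{hubs}
If no $\HH$-coloring of $F$ avoids the banned nodes, then $F^+$ is not $\bd$-colorable.
\end{lemma}
\begin{proof}
Allot $(k-1)d_k+1$ copies of $F$ to each of the $k^{k-1}$ ways $\psi$ to pick nodes for $z_1,\dots,z_{k-1}$. On a copy allotted to $\psi$, use the cover $\HH$, and along $vz_i$ match $\psi(z_i)$ with the $i$th banned node of $v$.

In a coloring of this cover, at most $(k-1)d_k$ conflicting edges meet $z_1,\dots,z_{k-1}$. So some copy allotted to the nodes actually picked has no conflict with these vertices. The coloring of that copy avoids the banned nodes, a contradiction.
\end{proof}

\noindent\textbf{Simple graphs.} Let $\bd$ be arbitrary, and let $D=d_1+1$; here we allow $D=1$. The following tree adapts the path construction of~\cite{JKMX}.

For $\ell\geq 1$, the tree $T_\ell$ has a root $x$ and $D$ disjoint paths of the form $v_1\dots v_\ell$. On each path, $v_\ell$ is adjacent to $x$, the vertex $v_1$ has $D$ pendant neighbors, and every other $v_i$ has $D-1$ pendant neighbors. At $x$ and at the pendant vertices, ban all nodes but the first. At a path vertex $v$, ban $v^2,\dots,v^{k-1}$. Match $u^1$ with $v_i^1$ for each pendant neighbor $u$ of $v_i$. Also match $v_i^k$ with $v_{i+1}^1$ for $i<\ell$, and $v_\ell^k$ with $x^1$.

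Suppose that a coloring avoids the banned nodes. The node $v_1^1$ would have $D>d_1$ conflicts, so $v_1$ picks $v_1^k$. In the same way, by induction, each $v_i$ picks $v_i^k$. Then $x^1$ has $D$ conflicts, a contradiction. By Lemma~\ref{hubs}, $T_\ell^+$ is not $\bd$-colorable.

For $X\subseteq V(T_\ell)$, let
$$\rho'(X)=\sum_{v\in X}\big(kD-1-D|B(v)|\big)-De(X).$$
Suppose that $X$ induces a subtree with $r$ path vertices and $r'$ other vertices. Then
$$\rho'(X)=r(2D-1)+r'(D-1)-D(r+r'-1)=r(D-1)-r'+D.$$
If $r=0$, this equals $D-1$. Let $r\geq1$, and let $f$ be the number of paths whose first vertex is in $X$. If $x\notin X$, then $f\leq 1$ and $r'\leq r(D-1)+f$, so $\rho'(X)\geq 0$. If $x\in X$, then $r'\leq r(D-1)+f+1$, so $\rho'(X)\geq D-f-1$. This is at least $-1$, and it is negative only if $X$ contains all $D$ paths.

Sum these estimates over components and over the copies of $T_\ell$. We find that each $S\subseteq V(T_\ell^+)$ satisfies
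\begin{equation}\label{sparse}
De(S)\leq(kD-1)|S|+C,\qquad\text{and}\qquad De(S)\leq(kD-1)|S|\quad\text{if }|S|<\ell.
\end{equation}
Hence $\mad(T_\ell^+)\leq 2k-\frac2D+\frac{2C}{D\ell}$, and
\begin{equation}\label{upper}
\tau(\bd)\leq 2k-\frac2{d_1+1}\qquad\text{for every }\bd.
\end{equation}

Under the hypothesis of Theorem~\ref{main}, take a $\bd$-critical subgraph of $T_\ell^+$, and let $n$ be its order. It has more than $(k-\frac1D)n$ edges, so $n\geq\ell$ by~\eqref{sparse}. Again by~\eqref{sparse}, it has at most $(k-\frac1D)n+C$ edges. Since $\ell$ is arbitrary, this completes the proof of Theorem~\ref{main}.

Inequality~\eqref{upper} gives the upper bounds in Corollary~\ref{cor}. To see the strictness claim, let $d_1=d_2=d\geq 1$. Since $\frac{2d+4}{d^2+2d+2}>\frac2{d+1}$, Theorem A provides a graph $F$ with $\mad(F)<4-\frac2{d+1}$ and no ordinary $(d,d)$-coloring. Match $u^m$ with $v^m$ for all edges $uv$ and all $m$, and ban $v^3,\dots,v^k$ at each vertex $v$. Then $F^+$ is not $\bd$-colorable, and $\mad(F^+)\leq\mad(F)+2(k-2)<2k-\frac2{d+1}$.

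\medskip
\noindent\textbf{Multigraphs.} Let $D$ be as in Theorem~\ref{multi}, and choose $m$ with $\lfloor(d_m+1)/m\rfloor=D$. Then $d_m+2\leq m(D+1)$.

Let $F$ be a star with $d_m+1$ leaves in which every edge has multiplicity $m$. Ban $v^{m+1},\dots,v^k$ at each vertex $v$. Choose the $m$ matchings between the center and each leaf so that together they join all pairs of their unbanned nodes. If the banned nodes are avoided, then the center has $d_m+1$ conflicts and capacity at most $d_m$. So $F^+$ is not $\bd$-colorable, by Lemma~\ref{hubs}.

Every nonempty $X\subseteq V(F)$ spans at most $m(|X|-1)\leq m\frac{d_m+1}{d_m+2}|X|$ edges. Therefore
$$\tau^*(\bd)\leq\mad(F^+)\leq 2(k-m)+2m\,\frac{d_m+1}{d_m+2}=2k-\frac{2m}{d_m+2}\leq 2k-\frac2{D+1}.$$
Finally, if $D=d_1+1$, then~\eqref{upper} gives $2k-\frac2D\leq\tau^*(\bd)\leq\tau(\bd)\leq 2k-\frac2D$. This completes the proof of Theorem~\ref{multi}.

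\begin{thebibliography}{99}

\bibitem{BKP} A.~Bernshteyn, A.~Kostochka and S.~Pron, On DP-coloring of graphs and multigraphs, \emph{Siberian Math. J.} 58 (2017), 28--36.

\bibitem{BK} O.~V.~Borodin and A.~V.~Kostochka, Defective 2-colorings of sparse graphs, \emph{J. Combin. Theory Ser. B} 104 (2014), 72--80.

\bibitem{DKMR} P.~Dorbec, T.~Kaiser, M.~Montassier and A.~Raspaud, Limits of near-coloring of sparse graphs, \emph{J. Graph Theory} 75 (2014), 191--202.

\bibitem{DP} Z.~Dvo\v r\'ak and L.~Postle, Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths 4 to 8, \emph{J. Combin. Theory Ser. B} 129 (2018), 38--54.

\bibitem{GKKLP} A.~Grzesik, L.~Kopfov\'a, G.~Kucheriya, B.~Li and M.~Prorok, Proof of the mad conjecture and its coloring applications, arXiv:2610.04645.

\bibitem{Ha} S.~L.~Hakimi, On the degrees of the vertices of a directed graph, \emph{J. Franklin Inst.} 279 (1965), 290--308.

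\bibitem{HS} F.~Havet and J.-S.~Sereni, Improper choosability of graphs and maximum average degree, \emph{J. Graph Theory} 52 (2006), 181--199.

\bibitem{HW} K.~Hendrey and D.~R.~Wood, Defective and clustered choosability of sparse graphs, \emph{Combin. Probab. Comput.} 28 (2019), 791--810.

\bibitem{JKMSX} Y.~Jing, A.~Kostochka, F.~Ma, P.~Sittitrai and J.~Xu, Defective DP-colorings of sparse multigraphs, arXiv:1912.03421.

\bibitem{JKMX} Y.~Jing, A.~Kostochka, F.~Ma and J.~Xu, Defective DP-colorings of sparse simple graphs, arXiv:2006.10244.

\bibitem{KY} M.~Kopreski and G.~Yu, Maximum average degree and relaxed coloring, arXiv:1806.07021.

\bibitem{KX} A.~Kostochka and J.~Xu, Sparse critical graphs for defective DP-colorings, arXiv:2306.14295.

\bibitem{Lo} L.~Lov\'asz, On decomposition of graphs, \emph{Studia Sci. Math. Hungar.} 1 (1966), 237--238.

\bibitem{NS} W.~Nadara and M.~Smulewicz, Decreasing the maximum average degree by deleting an independent set or a $d$-degenerate subgraph, \emph{Electron. J. Combin.} 29 (2022).

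\bibitem{Si} R.~Sinkhorn, A relationship between arbitrary positive matrices and doubly stochastic matrices, \emph{Ann. Math. Statist.} 35 (1964), 876--879.

\end{thebibliography}

\end{document}
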